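\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Ribet's lemma for reductive groups}
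\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend Ribet's lemma on non-split reductions to representations with values in any split reductive group, with no condition on the residue characteristic or on multiplicities. In the multiplicity free case we also determine all integral models: they are given by the rational points of a polytope.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this article is to prove Ribet's lemma for representations with values in a reductive group.

Let $K$ be a complete discretely valued field with ring of integers $\cO$, maximal ideal $\fm=(\pi)$ and residue field $k$. Let $G$ be a split connected reductive group over $\cO$ with split maximal torus $T$, let $\Gamma$ be any group and $\rho:\Gamma\to G(\cO)$ a homomorphism. We call $\rho$ \emph{irreducible} if its image lies in no proper parabolic subgroup of $G_{\Kb}$. A \emph{model} of $\rho$ is a $G(\Kb)$-conjugate with values in $G(\Ob)$. The induced homomorphism to $G(\kb)$ is called a \emph{reduction} of $\rho$.

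\begin{theorem}\label{main}
Let $\rho$ be irreducible and let $\lambda$ be a non-central cocharacter of $T$. Denote by $P=UL$ the parabolic subgroup and by $\fg=\bigoplus\fg_i$ the grading defined by $\lambda$. Assume that $\rho$ takes values in $L$ modulo a non-zero ideal $\fa\subset\fm$. Then there is a model $\rho'$ of $\rho$ with the following properties:
\begin{enumerate}
\item Modulo $\fa$, the model $\rho'$ takes values in $P$, and its projection to $L$ is $\rho \bmod \fa$.
\item The reduction $\rb'$ is not $G(\kb)$-conjugate to $\rb$.
\item For some $i\geq1$, the image of $\rb'$ lies in $U_iL$ and defines a non-zero class in $H^1(\Gamma,\fg_i)$.
\end{enumerate}
\end{theorem}

Here $U_i\subset U$ is the subgroup with Lie algebra $\bigoplus_{j\geq i}\fg_j$, and $\Gamma$ acts on $\fg_i$ through $\rb$. Call a reduction \emph{indecomposable} if its image lies in no proper Levi subgroup of $G_{\kb}$.

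\begin{corollary}\label{cor}
Let $\rho$ be irreducible.
\begin{enumerate}
\item Some reduction of $\rho$ is indecomposable.
\item Let $S\subset T$ be a subtorus centralizing $\rb$, and let $\fg=\bigoplus\fg_\alpha$ be the decomposition into weight spaces of $S$. Consider the weights $\alpha$ such that some class as in Theorem \ref{main}(3), for some $\lambda\in X_*(S)$, has a non-zero component in $H^1(\Gamma,\fg_\alpha)$. They generate the same convex cone as all weights of $S$ on $\fg$.
\end{enumerate}
\end{corollary}

Every $\rho$ has a reduction which is irreducible in some Levi subgroup (see Section \ref{sec:classes}). If this reduction is multiplicity free, then we can list all models.

\begin{theorem}\label{polytope}
Let $\rho$ be irreducible. Let $M\supset T$ be a Levi subgroup and $S$ its maximal central torus. Assume that $\rb$ is an irreducible homomorphism to $M_{\kb}$ and that $H^0(\Gamma,\fg/\Lie M)=0$. After conjugating $\rho$ by an element of $G(\cO)$ with trivial reduction, there is a rational polyhedron $\Pi\subset X_*(S)_\bR$, invariant under central translations and compact modulo these, such that:
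\begin{enumerate}
\item Up to $G(\Ob)$-conjugacy, the models of $\rho$ are exactly the conjugates $\rho_x=\pi^x\rho\,\pi^{-x}$, where $x$ is a rational point of $\Pi$.
\item The reduction $\rb_x$ depends only on the smallest face of $\Pi$ containing $x$. It is indecomposable if and only if $x$ is a vertex modulo the center.
\item Every facet has an inner normal $\alpha$ which is a weight of $S$, such that the reduction attached to the facet defines a non-zero class in $H^1(\Gamma,\fg_\alpha)$.
\item The models at the vertices are defined over $K(\pi^{1/e})$, where $e$ is the least common multiple of the coefficients of the highest roots of $G$.
\end{enumerate}
\end{theorem}

For almost simple groups $e=1$ in type $A$, $e=2$ in types $B,C,D$, $e=6$ for $G_2$ and $E_6$, $e=12$ for $F_4$ and $E_7$, and $e=60$ for $E_8$. In the last section we show that Corollary \ref{cor}(2) cannot be improved. We also show that one cannot ask for $i=1$ in Theorem \ref{main}, even if $\rho$ has Zariski dense image.

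For $\GL_2$, Theorem \ref{main} is Ribet's lemma \cite[Proposition 2.1]{Ribet}, and statements modulo an ideal appear in the work of Mazur and Wiles \cite{MW} and Urban \cite{Urban}. For $\GL_n$, indecomposable reductions go back to Thompson \cite{Thompson}. In the multiplicity free case for $\GL_n$, Corollary \ref{cor}(2) says that the oriented graph of extensions between the Jordan--H\"older factors is strongly connected, which is Bella\"iche's theorem \cite{Bellaiche}. The stable lattices in this case are described by Plesken \cite{Plesken} and by Bella\"iche and Graftieaux \cite{BG}; see also \cite[Chapter 1]{BC}.

A version of the lemma for reductive groups is asked for in Prasad's note \cite{Prasad}. The closest result that we know is due to Sudarshan \cite{Sudarshan}, who treats symplectic groups by placing the stable lattices in an apartment of the building. That article also contains an irreducible symplectic representation whose extension graph is empty. Note that our models may be defined over ramified extensions of $K$.

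The proof of Theorem \ref{main} and its corollary has three steps:
\begin{enumerate}
\item Write $\rho$ in the open cell $U\times L\times U^-$. The valuations of the coordinates on $U$, divided by their weights, define the \emph{depth} of $\rho$. We show that among the $U(\Ob)$-conjugates of $\rho$ there is one of maximal depth $s$.
\item Conjugate this one by $\lambda(\pi^{-s})$. If the new reduction were split, then we could increase the depth.
\item This modification lowers the dimension of the centralizer of the reduction. Repeating it therefore leads to an indecomposable reduction.
\end{enumerate}

Let us compare this with the known arguments. The proofs for $\GL_n$ use lattices or the algebra generated by $\rho(\Gamma)$. Applied to a faithful representation of $G$, they give lattices which need not come from models in $G$. Instead we conjugate by a fractional power of a cocharacter, with the exponent as large as possible. Heinloth \cite{Heinloth} uses this technique on cocycles, to obtain a non-zero class in a graded piece of a unipotent radical and to extend Langton's theorem \cite{Langton} to principal bundles. A version for algebraic stacks is in \cite{AHH}.

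In our situation a non-zero class as in Theorem \ref{main}(3) does not formally imply (2), because invariant vectors in $\fg_j$ with $j<i$ need not lift to invariant elements of $U$. We therefore maximize the depth over all finite extensions of $K$ at once. The existence of the maximum comes from the maximum principle for affinoid algebras.

\begin{notation}
We write $\Ob$ and $\kb$ for the ring of integers and the residue field of $\Kb$. The valuation $v$ on $\Kb$ satisfies $v(\pi)=1$, and a bar denotes reduction. We fix a homomorphism $\bQ\to\Kb^\times$, $s\mapsto\pi^s$, with $\pi^1=\pi$. This defines $\pi^x\in T(\Kb)$ for all $x\in X_*(T)_\bQ$.

The set of roots is $\Phi$. For $a\in\Phi$ we choose a parametrization $u_a:\bG_a\to G$ of the root group and put $X_a=du_a(1)$. In cohomology groups, Lie algebras are taken over $\kb$.
\end{notation}

\begin{remark}
Every model is defined over a finite extension of $K$, so we may replace $\rho$ by any of its models. If $\Gamma$ is a topological group and $\rho$ is continuous, then all cocycles constructed below are continuous.
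\end{remark}

\section{Reductions and extension classes}\label{sec:classes}

For a rational cocharacter $\lambda$ of $G$, let $P(\lambda)=U(\lambda)L(\lambda)$ be the parabolic subgroup of those $g$ for which $\lambda(t)g\lambda(t)^{-1}$ has a limit at $t=0$. Fix $\lambda\in X_*(T)$ and drop it from the notation. Put $U^-=U(-\lambda)$. Multiplication identifies $U\times L\times U^-$ with an open subscheme $\Omega\subset G$ containing $P$ \cite[Proposition 2.1.8]{CGP}.

The group $U$ is the product, in any order, of the root groups with $\langle a,\lambda\rangle>0$. Fixing an order, we obtain coordinates $x_a$ on $U$. The subgroup $U_i$ is defined by the vanishing of the $x_a$ with $\langle a,\lambda\rangle<i$. It is normal in $P$, and $U_i/U_{i+1}$ is central in $U/U_{i+1}$. The coordinates identify $U_i/U_{i+1}$ with $\fg_i$. The action of $L$ on this quotient commutes with $\lambda$, so it is linear and equals the adjoint action.

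Let $r:\Gamma\to P(\kb)$ be a homomorphism. Write $r(\gamma)=c(\gamma)r_0(\gamma)$ with $c(\gamma)\in U(\kb)$ and $r_0(\gamma)\in L(\kb)$, and call $r_0$ the \emph{Levi part} of $r$. If $c$ takes values in $U_i$, then its image in $\fg_i$ is a cocycle for the action through $r_0$.

For $\xi\in\fg_j$ put $\partial\xi(\gamma)=\xi-r_0(\gamma)\xi$. If $w\in U_j(\kb)$ has image $\xi$, then $wrw^{-1}=c'r_0$, where
\begin{equation}\label{conj}
c'(\gamma)=c(\gamma)\cdot\partial\xi(\gamma)\quad\text{in } U/U_{j+1}.
\end{equation}
We say that $r$ is \emph{split} if it is $U(\kb)$-conjugate to $r_0$.

We will use the following result of Bate, Martin, R\"ohrle and Tange \cite[Theorem 3.3]{BMRT}. Let $G_{\kb}$ act on an affine variety and let $y$ be a point. If $y_0=\lim_{t\to0}\lambda(t)y$ exists and lies in $G(\kb)y$, then it lies in $U(\kb)y$.

\begin{lemma}\label{nonsplit}
Assume that $r$ is not split. Then:
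\begin{enumerate}
\item $r$ is not $G(\kb)$-conjugate to $r_0$.
\item The centralizer of $r$ has smaller dimension than that of $r_0$.
\item For some $i\geq 1$, a $U(\kb)$-conjugate of $r$ takes values in $U_iL$ and defines a non-zero class in $H^1(\Gamma,\fg_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Centralizers and transporters are intersections of closed subsets of a noetherian space. So there is a finite set $F\subset\Gamma$ such that the tuples $y=(r(\gamma))_{\gamma\in F}$ and $y_0=(r_0(\gamma))_{\gamma\in F}$ have the same centralizers as $r$ and $r_0$ and are not $U(\kb)$-conjugate.

We have $y_0=\lim_{t\to0}\lambda(t)y$ for the conjugation action on $G^F$. By the result just recalled, $y_0$ lies in the boundary of the orbit of $y$. This gives (1) and (2).

For (3), choose $i$ maximal such that a $U(\kb)$-conjugate of $r$ takes values in $U_iL$. If its class vanished, then \eqref{conj} would allow us to increase $i$.
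\end{proof}

\begin{remark}
Since $G$ is smooth, every $G(\kb)$-conjugate of a reduction is a reduction. Suppose that $\rb$ takes values in $P$. Then for small rational $s>0$, conjugation by $\lambda(\pi^s)$ gives a model whose reduction is the Levi part of $\rb$; this can be read off in $\Omega$. Taking $P$ minimal, we obtain a reduction which is irreducible in a Levi subgroup.
\end{remark}

\section{First step: Find a conjugate of maximal depth}

Let $\rho$, $\lambda$ and $\fa$ be as in Theorem \ref{main}. For $h=ulu^-\in\Omega(\Kb)$ put $x_a(h)=x_a(u)$ and
\[
d(h)=\min_{\langle a,\lambda\rangle>0}\frac{v(x_a(h))}{\langle a,\lambda\rangle}\in\bQ\cup\{\infty\}.
\]
For $s\in\bQ$ put $z_s=\lambda(\pi^{-s})$. Conjugation by $z_s$ multiplies $x_a$ by $\pi^{-s\langle a,\lambda\rangle}$, so that
\begin{equation}\label{shift}
d(z_shz_s^{-1})=d(h)-s.
\end{equation}

Let $\tau$ be a model of $\rho$ whose reduction takes values in $P$. Then $\tau(\Gamma)\subset\Omega(\Ob)$, and we define the \emph{depth} of $\tau$ to be $d(\tau)=\min_{\gamma}d(\tau(\gamma))\geq0$. The minimum exists because $\tau$ is defined over a discretely valued field. We have $d(\tau)>0$ if and only if $\overline\tau$ takes values in $L$. Moreover $d(\tau)$ is finite, since otherwise $\tau$ would take values in the proper parabolic subgroup $LU^-$.

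In particular, for $w\in U(\Ob)$ we can define $\delta(w)=d(w\rho w^{-1})\in\bQ_{\geq 0}$.

\begin{proposition}\label{max}
The function $\delta$ attains its supremum on $U(\Ob)$.
\end{proposition}
\begin{proof}
Let $A$ be the $\pi$-adic completion of the polynomial ring $\cO[U]$. It is noetherian, and $U(\Ob)$ is the set of $\Kb$-points of the closed polydisc $X=\operatorname{Sp}A[1/\pi]$.

For $\gamma\in\Gamma$, the morphism $U\to G$, $w\mapsto w\rho(\gamma)w^{-1}$, maps the special fiber into $P\subset\Omega$. Therefore $f_{\gamma,a}(w)=x_a(w\rho(\gamma)w^{-1})$ is an element of $A$. Let $N$ be a common multiple of the positive numbers $\langle a,\lambda\rangle$. The ideal of $A$ generated by all the powers $f_{\gamma,a}^{N/\langle a,\lambda\rangle}$ is generated by finitely many of them, say $F_1,\dots,F_n$. Thus
\[
N\delta(w)=\min_j v(F_j(w))\qquad\text{for all } w\in U(\Ob).
\]

Since $\delta$ is finite, the $F_j$ have no common zero on $X$. So $X$ is covered by the rational subdomains
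\[
X_j=\{w:\ |F_l(w)|\leq|F_j(w)|\text{ for all } l\}.
\]
These are affinoid, and $F_j$ is invertible on $X_j$ \cite[7.2.3]{BGR}. By the maximum principle, the absolute value of a function on a non-empty affinoid attains its supremum at a point defined over a finite extension of $K$ \cite[6.2.1, Proposition 4]{BGR}. Apply this to $F_j^{-1}$ on $X_j$. Since $N\delta=v(F_j)$ on $X_j$, the function $\delta$ has a maximum on each non-empty $X_j$, and hence on $X$.
\end{proof}

\section{Second step: Show that the modified representation does not split}

Choose $w\in U(\Ob)$ such that $s=\delta(w)$ is maximal, and put
\[
\rho'=z_s\,w\rho w^{-1}z_s^{-1}.
\]

\begin{lemma}\label{integral}
The conjugate $\rho'$ is a model of $\rho$ and satisfies (1) of Theorem \ref{main}.
\end{lemma}
\begin{proof}
Write $w\rho(\gamma)w^{-1}=ulu^-$ in $\Omega(\Ob)$. Modulo $\fa$ this element lies in $P$ and projects to $\rho(\gamma)$ in $L$. By the uniqueness of the decomposition, $u^-\equiv1$ and $l\equiv\rho(\gamma)$ modulo $\fa$. Now
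\[
\rho'(\gamma)=(z_suz_s^{-1})\cdot l\cdot(z_su^-z_s^{-1}).
\]
The first factor is integral because $d(u)\geq s$. The last factor is integral and congruent to $1$ modulo $\fa$, because $s\geq0$.
\end{proof}

\begin{proposition}\label{notsplit}
The reduction $\rb'$ is not split.
\end{proposition}
\begin{proof}
Suppose that it is. Lifting the conjugating element, we find $u\in U(\Ob)$ such that the reduction of $u\rho'u^{-1}$ takes values in $L$. This means $d(u\rho'u^{-1})>0$.

Since $s\geq0$, the element $w'=(z_s^{-1}uz_s)\,w$ lies in $U(\Ob)$. We have
\[
u\rho'u^{-1}=z_s\,w'\rho w'^{-1}z_s^{-1}.
\]
By \eqref{shift} we obtain $\delta(w')=s+d(u\rho'u^{-1})>s$. This contradicts the choice of $w$.
\end{proof}

The Levi part of $\rb'$ is $\rb$, so Lemma \ref{nonsplit}(1) gives property (2) of Theorem \ref{main}. By Lemma \ref{nonsplit}(3), property (3) holds after conjugating $\rho'$ by an element of $U(\Ob)$. This conjugation preserves (1) and (2), so Theorem \ref{main} is proved.

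\section{Third step: Repeat the modification}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Choose a model whose reduction $r$ has a centralizer of minimal dimension. If $r$ is not indecomposable, then it is centralized by a non-central cocharacter $\lambda$. After conjugating the model we may assume $\lambda\in X_*(T)$.

Apply Proposition \ref{notsplit} to this model, over its field of definition and with $\fa$ the maximal ideal. We obtain a non-split reduction with Levi part $r$. By Lemma \ref{nonsplit}(2) its centralizer has smaller dimension, which is a contradiction.

(2) Let $\lambda\in X_*(S)$ be non-central. Then $\rb$ takes values in $L(\lambda)$, and $\fg_i=\bigoplus_{\langle\alpha,\lambda\rangle=i}\fg_\alpha$ as $\Gamma$-modules. So the class given by Theorem \ref{main} has a non-zero component of some weight $\alpha$ with $\langle\alpha,\lambda\rangle>0$.

Hence a cocharacter of $S$ which is non-positive on all weights in question is central, that is, it vanishes on all weights of $S$ on $\fg$. The claim follows by duality for rational polyhedral cones.
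\end{proof}

\section{The multiplicity free case}

In this section we keep the assumptions of Theorem \ref{polytope} and write $\sigma=\rb$. Let $\fn=\bigoplus_{\alpha\neq0}\fg_\alpha$ be the sum of the non-zero weight spaces of $S$. Our assumption says that $\fn^\Gamma=0$. Instead of maximizing the depth for each cocharacter, we will put $\rho$ into a slice which works for all cocharacters of $S$ at once.

\begin{lemma}\label{cochar}
Every cocharacter of $G_{\kb}$ which centralizes $\sigma$ lies in $X_*(S)$.
\end{lemma}
\begin{proof}
Let $C$ be the reduced identity component of the centralizer of $\sigma$. It contains $S$, and $\Lie C\subset\fg^\Gamma\subset\Lie M$. So $S$ acts trivially on $\Lie C$, and therefore on $C$. Thus $C\subset M$. A cocharacter of $M$ centralizing $\sigma$ is central in $M$, because $\sigma$ is irreducible in $M$.
\end{proof}

Choose $\nu\in X_*(S)$ with $L(\nu)=M$. Order the roots outside $M$ so that those which are negative on $\nu$ come first, and put $E(\sum\xi_aX_a)=\prod u_a(\xi_a)$. Then $(\xi,m)\mapsto E(\xi)m$ is an open immersion $\fn\times M\to G$. For $g=E(\xi)m$ we denote the $\alpha$-component of $\xi$ by $b_\alpha(g)$. Conjugation by $t\in S$ multiplies $b_\alpha$ by $\alpha(t)$ and fixes $m$.

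Since $\fn^\Gamma=0$, there is a finite set $F\subset\Gamma$ such that the maps $\partial:\fg_\alpha\to\fg_\alpha^F$ over $k$ are injective for all $\alpha\neq0$. Choose $\cO$-linear maps $\Lambda_\alpha:\fg_\alpha^F\to\fg_\alpha$ whose reductions are left inverses of $\partial$. Call a homomorphism $\tau$ with values in $E(\fn)M$ \emph{normalized} if
\[
\Lambda_\alpha\big((b_\alpha(\tau(\gamma)))_{\gamma\in F}\big)=0\qquad\text{for all }\alpha\neq0.
\]
This condition is preserved by reduction and by conjugation with elements of $S$.

\begin{lemma}\label{slice}
There is $\xi\in\fm\cdot\fn(\cO)$ such that $E(\xi)\rho E(\xi)^{-1}$ is normalized.
\end{lemma}
\begin{proof}
The condition is the vanishing of a morphism to $\fn$, defined near the origin of the special fiber of $\fn$. This morphism vanishes at that point. Its differential there is $\bigoplus_\alpha\overline\Lambda_\alpha\circ\partial$, which is the identity. Now apply Hensel's lemma.
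\end{proof}

\begin{lemma}\label{rigid}
Let $\lambda\in X_*(S)_\bQ$. Let $r,r':\Gamma\to P(\lambda)(\kb)$ be homomorphisms with Levi part $\sigma$, both of the form $E(b(\gamma))\sigma(\gamma)$, where $b$ involves only weights that are positive on $\lambda$. Assume that both are normalized. If $r'=wrw^{-1}$ with $w\in U(\lambda)(\kb)$, then $w=1$.
\end{lemma}
\begin{proof}
We may assume that $\lambda$ is integral. Suppose that $w\in U_j$, with image $\xi=\sum\xi_\alpha\in\fg_j$. Since $U_j/U_{j+1}$ is central in $U/U_{j+1}$, formula \eqref{conj} gives
\[
b_\alpha(r'(\gamma))-b_\alpha(r(\gamma))=\partial\xi_\alpha(\gamma)\qquad\text{if }\langle\alpha,\lambda\rangle=j.
\]
Applying $\overline\Lambda_\alpha$ we find $\xi_\alpha=0$. So $w\in U_{j+1}$, and we conclude by induction.
\end{proof}

\emph{From now on we assume that $\rho$ is normalized.} Let $n_\alpha\in\bZ_{>0}\cup\{\infty\}$ be the smallest valuation of a coordinate of $b_\alpha(\rho(\gamma))$, for $\gamma\in\Gamma$. Put
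\[
\Pi=\{x\in X_*(S)_\bR:\ \langle\alpha,x\rangle+n_\alpha\geq0\text{ for all }\alpha\neq0\}.
\]
The origin is an interior point of $\Pi$. If a cocharacter $\mu\in X_*(S)$ is non-negative on all $\alpha$ with $n_\alpha<\infty$, then $\rho$ takes values in $P(\mu)$, so $\mu$ is central. Thus $\Pi$ is compact modulo the center.

For rational $x\in\Pi$, the conjugate $\rho_x$ is a model. Call $\alpha$ \emph{tight} at $x$ if $\langle\alpha,x\rangle+n_\alpha=0$. Then
\begin{equation}\label{reduction}
\rb_x(\gamma)=E\Big(\sum_{\alpha\text{ tight}}\overline{\pi^{-n_\alpha}b_\alpha(\rho(\gamma))}\Big)\,\sigma(\gamma),
\end{equation}
and each summand is a non-zero function of $\gamma$. Tight weights are negative on $x$. So $\rb_x$ is a homomorphism to $P(-x)$ of the kind considered in Lemma \ref{rigid}.

\begin{proposition}\label{allmodels}
Every model of $\rho$ is $G(\Ob)$-conjugate to $\rho_x$ for a rational point $x\in\Pi$.
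\end{proposition}
\begin{proof}
Let $g\rho g^{-1}$ be a model. By the Cartan decomposition we can write $g=k_1\pi^xk_2$ with $k_1,k_2\in G(\Ob)$ and $x\in X_*(T)_\bQ$. Embed $G$ into some $\GL_n$ so that $T$ is diagonal. Looking at matrix entries, we see that $\overline k_2\sigma\overline k_2^{-1}$ takes values in $P(x)$.

An irreducible subgroup of a Levi subgroup is completely reducible in $G$: whenever it lies in a parabolic subgroup, it lies in a Levi factor of that parabolic \cite[Proposition 3.2]{Serre}. Apply this to $\sigma(\Gamma)\subset\overline k_2^{-1}P(x)\overline k_2$. We find that this parabolic subgroup equals $P(x')$, where $x'$ is conjugate to $x$ and centralizes $\sigma$. By Lemma \ref{cochar} we have $x'\in X_*(S)_\bQ$. In particular $x$ and $x'$ are conjugate under the Weyl group.

After changing $k_1$ and $k_2$ by a representative of a Weyl group element, we may assume $x=x'$. Then $\overline k_2$ normalizes $P(x)$, so it lies in $P(x)$. Hence $k_2=qw$, with $q\in P(x)(\Ob)$, $w\in U(-x)(\Ob)$ and $\overline w=1$. Since $\pi^xq\pi^{-x}$ is integral, our model is $G(\Ob)$-conjugate to $\pi^xw\rho w^{-1}\pi^{-x}$.

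Let $s\in[0,1]$ be maximal such that $sx\in\Pi$ and $w_s=\pi^{sx}w\pi^{-sx}$ is integral. Both conditions are given by finitely many rational inequalities, so $s$ exists and is rational. It is enough to show that $s=1$, because then the model is conjugate under $w_1$ to $\rho_x$.

Assume that $s<1$. The valuations of the matrix entries of $\pi^{tx}w\rho(\gamma)w^{-1}\pi^{-tx}$ are affine functions of $t$, which are non-negative at $t=0$ and $t=1$. At $t=0$ the reduction is $\sigma(\gamma)\in M$, so the entries of non-zero weight for $x$ have positive valuation there. They therefore have positive valuation at $t=s$. The other entries do not depend on $t$. This shows that
\[
\overline w_s\,\rb_{sx}\,\overline w_s^{-1}=\sigma.
\]
By Lemma \ref{rigid} we get $\overline w_s=1$, and so $\rb_{sx}=\sigma$. By \eqref{reduction}, no weight is tight at $sx$. Hence $s$ can be increased, which is a contradiction.
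\end{proof}

\begin{proposition}\label{vertices}
The reduction $\rb_x$ is indecomposable if and only if $x$ is a vertex of $\Pi$ modulo the center.
\end{proposition}
\begin{proof}
Put $r=\rb_x$. If $x$ is not a vertex, then some non-central cocharacter of $S$ vanishes on all tight weights. It centralizes $r$ by \eqref{reduction}.

Conversely, let $x$ be a vertex and let $\mu'$ be a cocharacter centralizing $r$. Put $P=UL=P(-x)$. The tangent space at the origin to the fixed scheme of $r(\Gamma)$ in $G/P$ is $(\fg/\Lie P)^\Gamma$. It vanishes, because $\fg/\Lie P$ has a filtration whose graded pieces are direct summands of $\fn$, with $\Gamma$ acting through $\sigma$. So the origin is an isolated fixed point, and the connected group $\mu'(\bG_m)$ must fix it.

Thus $\mu'$ is a cocharacter of $P$. Its projection $\mu$ to $L$ centralizes $\sigma$, so $\mu\in X_*(S)$ by Lemma \ref{cochar}. For $t\in\kb^\times$ write $\mu(t)=w_t\mu'(t)$ with $w_t\in U(\kb)$. Then
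\[
\mu(t)r\mu(t)^{-1}=w_trw_t^{-1},
\]
and the left hand side is again normalized. Lemma \ref{rigid} gives $w_t=1$. Hence $\mu'=\mu$, and $\mu$ centralizes $r$. By \eqref{reduction}, all tight weights vanish on $\mu$. Since $x$ is a vertex, $\mu$ is central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polytope}]
Part (1) is Proposition \ref{allmodels}. Part (2) follows from \eqref{reduction} and Proposition \ref{vertices}.

For (3), let $x$ be a rational point in the relative interior of a facet. The tight weights at $x$ are positive multiples of one another. Let $\alpha$ be the smallest one. For the filtration of $U(-x)$, the first non-zero term of $\rb_x$ is $\gamma\mapsto b_\alpha(\rb_x(\gamma))$, so this is a non-zero cocycle. If it were a coboundary $\partial\xi$, then $\xi=\overline\Lambda_\alpha(\partial\xi)=0$, because $\rb_x$ is normalized. So its class is non-zero.

For (4), let $x$ be a rational point which is a vertex modulo the center. The roots of $M$, together with the roots restricting to tight weights, span $\bQ\Phi$ and take integral values on $x$. So the image of $x$ is a vertex of the affine Coxeter complex of $\Phi$. In each irreducible factor, the vertices of the fundamental alcove are $0$ and the fundamental coweights divided by the corresponding coefficients of the highest root. Hence $\langle a,x\rangle\in\frac1e\bZ$ for all $a\in\Phi$. The coordinates of $\rho_x$ in $\fn\times M$ are therefore defined over $K(\pi^{1/e})$.
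\end{proof}

\section{Conclusion}

We finish by showing that the information on the extension classes obtained above is optimal. Let $G$ be split adjoint over $\bZ_p$. Take $p$ so large that the roots define pairwise distinct non-trivial characters of $T(\bF_p)$, and let $A\subset T(\bZ_p)$ be the Teichm\"uller lift of this group. For $\Sigma\subset\Phi$, let $\Gamma_\Sigma$ be the closed subgroup of $G(\bZ_p)$ generated by the $u_a(p\bZ_p)$ with $a\in\Sigma$. Cohomology is continuous in this section.

\begin{proposition}\label{sharp}
Assume that $\Sigma$ generates $\bR\Phi$ as a convex cone. Then the inclusion of $\Gamma=\Gamma_\Sigma\rtimes A$ into $G(\bZ_p)$ is irreducible. For $a\in\Phi$ we have $H^1(\Gamma,\fg_a)\neq0$ if and only if $a\in\Sigma$.
\end{proposition}
\begin{proof}
Let $Q$ be a parabolic subgroup containing $\Gamma$. The eigenspaces of $A$ on $\fg$ are those of $T$, so $\Lie Q$ is stable under $T$. Hence $Q=P(\lambda)$ with $\lambda\in X_*(T)$. As $\lambda$ is non-negative on $\Sigma$, it is zero, and $Q=G$.

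The group $\Gamma_\Sigma$ has trivial reduction, and the order of $A$ is prime to $p$. So $H^1(\Gamma,\fg_a)=\Hom(\Gamma_\Sigma,\fg_a)^A$. An $A$-equivariant homomorphism to $\fg_a$ vanishes on $u_b(p\bZ_p)$ for $b\neq a$, so this group is zero if $a\notin\Sigma$. If $a\in\Sigma$, then the first congruence quotient of $G(\bZ_p)$ provides a non-zero element.
\end{proof}

Thus, for $S=T$ and large $p$, every set of roots allowed by Corollary \ref{cor}(2) occurs as the exact set of weights with non-zero cohomology.

Finally let $G$ be of type $G_2$, with short simple root $a$ and long simple root $b$. Let $\lambda$ be the fundamental coweight dual to $a$, so that $L\cong\GL_2$. Let $\Sigma$ consist of the long roots and $\pm(2a+b)$. These are exactly the roots on which $\lambda$ is different from $\pm1$. The standard representative $n_b\in L(\bZ)$ of the reflection in $b$ normalizes $\Gamma_\Sigma$ and $A$. Let $\Gamma$ be generated by $\Gamma_\Sigma$, $A$ and $n_b$.

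The root spaces in $\Sigma$ generate $\fg$ in characteristic zero, so $\Gamma$ is Zariski dense in $G$. Its reduction is irreducible in $L$, because $A$ lies in only two Borel subgroups of $L_{\kb}$ and these are exchanged by $n_b$. The group $\Gamma_\Sigma\rtimes A$ has index $2$ in $\Gamma$, so Proposition \ref{sharp} gives
\[
H^1(\Gamma,\fg_1)=H^1(\Gamma,\fg_{-1})=0.
\]
Theorem \ref{main} yields non-split reductions in both parabolic subgroups with Levi factor $L$, but their classes can only occur in degree $i\geq2$.

\end{document}
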